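\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bva}{\xrightarrow{\,\mathrm{BVA}\,}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator*{\avg}{avg}

\title{Optimal Automated Reencoding of 2-CNF Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automated reencoding shrinks a CNF formula by introducing auxiliary variables. Przybocki, Subercaseaux, and Heule showed that \emph{Bounded Variable Addition} (BVA), preceded by some simplification, turns any 2-CNF formula on $n$ variables into a 2-CNF encoding with $(\frac{\lg 3}{4}+o(1))\frac{n^2}{\lg n}$ clauses. They conjectured that the constant can be lowered to $\frac14$, which would be optimal. We prove this conjecture. Our algorithm runs in time $O(n^2)$, and all it adds to their pipeline is the deletion of some redundant clauses. We also consider encodings whose clauses may be wide. We show that every $k$-CNF formula can be reencoded with $n^k/2^{\Omega((\lg n)^{1/4})}$ clauses in deterministic polynomial time. The best previous polynomial-time method, due to Krapivin, Przybocki, and Subercaseaux, saves a factor smaller than $\lg^2 n$.
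\end{abstract}

\section{Introduction}

The running time of a SAT solver depends heavily on how its input is encoded, and leading solvers now rewrite their input before searching. The standard tool is \emph{Bounded Variable Addition} (BVA)~\cite{MHB}, which repeatedly replaces a grid of clauses by a smaller set of clauses sharing a fresh variable. This raises a basic question: how far can an efficient algorithm compress an arbitrary formula?

Przybocki, Subercaseaux, and Heule~\cite{PSH} studied this question for 2-CNF formulas on $n$ variables. They proved that BVA with a simplification step can always reach $(\frac{\lg 3}{4}+o(1))\,n^2/\lg n$ clauses, where $\frac{\lg 3}{4}\approx 0.396$, and that this is tight for their method.\footnote{We write $\lg$ for the binary logarithm.} For arbitrary 2-CNF encodings, their lower bound has the constant $\frac14$. They matched it for monotone formulas, and hence, by a theorem of Allen~\cite{Allen}, for almost all 2-CNF functions. They conjectured that $\frac14$ is attainable for every formula.

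More recently, Krapivin, Przybocki, and Subercaseaux~\cite{KPS} showed that clauses of unbounded width break the $n^2/\lg n$ barrier. Building on a data structure of Larsen and Williams~\cite{LW}, they proved that every $k$-CNF formula has an encoding with $n^k/2^{\Omega(\sqrt{\lg n})}$ clauses. No efficient way of finding this encoding is known. In polynomial time they obtain $O(n^k(\lg\lg n)^3/\lg^2 n)$ clauses, and they leave open whether more than a $\lg^2 n$ factor can be saved.

In this paper, we settle both questions.

\subsection*{Our Results}

Our main result determines the worst-case size of 2-CNF encodings asymptotically.

\begin{theorem}[Informal]\label{thm:main}
Deleting redundant clauses and applying BVA, after the simplification of~\cite{PSH}, reencodes every 2-CNF formula on $n$ variables into a 2-CNF formula with at most $(\frac14+o(1))\frac{n^2}{\lg n}$ clauses. This takes time $O(n^2)$.
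\end{theorem}

\noindent
No method with 2-CNF output has a smaller constant. The $\frac{\lg 3}{4}$ lower bound of~\cite{PSH} does not apply to our algorithm, because that bound rests on the input formula being recoverable from the output. Deleting clauses gives up this property.

Next, we allow wide clauses in the output.

\begin{theorem}\label{thm:wide}
Fix $k\ge2$. Given a $k$-CNF formula on $n$ variables, one can compute in deterministic polynomial time a CNF encoding of it with $n^k/2^{\Omega((\lg n)^{1/4})}$ clauses.
\end{theorem}

\noindent
The saving exceeds every power of $\lg n$. It does not reach the non-constructive bound of~\cite{KPS}; Table~\ref{tab:bounds} gives the comparison.

\begin{table}[ht]
\centering
\caption{Worst-case number of clauses for reencoding a 2-CNF formula}
\label{tab:bounds}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
\textbf{Output} & \textbf{Time} & \textbf{Previous bound} & \textbf{This paper}\\
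\midrule
2-CNF & $O(n^2)$ & $(\frac{\lg3}{4}+o(1))\,n^2/\lg n$ \cite{PSH} & $(\frac14+o(1))\,n^2/\lg n$, optimal\\
CNF & polynomial & $O(n^2(\lg\lg n)^3/\lg^2n)$ \cite{KPS} & $n^2/2^{\Omega((\lg n)^{1/4})}$\\
CNF & unrestricted & $n^2/2^{\Omega(\sqrt{\lg n})}$ \cite{KPS} & not improved\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph*{Data structures.} Theorem~\ref{thm:wide} comes from a data structure for Boolean vector-matrix-vector queries (Theorem~\ref{thm:ds}). It has $n^{2+\varepsilon}$ preprocessing time and $n^2/2^{\Omega((\lg n)^{1/4})}$ worst-case query time. Williams~\cite{W07} obtained query time $O(n^2/\lg^2n)$ with polynomial preprocessing. The faster queries of Larsen and Williams~\cite{LW} require either amortization or $\exp(n^{\varepsilon})$ preprocessing time.

\subparagraph*{Proofs.} The body gives the ideas behind the technical lemmas and credits the work they draw on. Their complete proofs are in the appendix.

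\section{Preliminaries}

\subsection{Notation and Terminology}

A formula is a set of clauses, and $|\varphi|$ counts them. It is \emph{$k$-CNF} if each clause consists of $k$ literals on distinct variables. For sets of literals $A$ and $B$, we write $\Var(A)$ for the variables of $A$, and we let
\[
\ol A:=\{\ol a\mid a\in A\},\qquad A\bowtie B:=\{(a\lor b)\mid a\in A,\ b\in B\}.
\]
We write $\avg$ for a uniform average, and $\widetilde O$ hides polylogarithmic factors. Running times refer to a RAM with words of $O(\lg n)$ bits, and $n$ is assumed to be sufficiently large.

\subsection{CNF Encodings and BVA}

A formula $\varphi'$, possibly with auxiliary variables, \emph{encodes} $\varphi$ if the assignments to the variables of $\varphi$ that extend to models of $\varphi'$ are exactly the models of $\varphi$.

\begin{definition}[BVA Step]
Suppose that $A\bowtie B\subseteq\varphi$. A \emph{BVA step} picks a fresh variable $y$ and replaces $A\bowtie B$ by $(A\bowtie\{y\})\cup(\{\ol y\}\bowtie B)$. We write $\varphi\bva^*\varphi'$ if some sequence of BVA steps leads from $\varphi$ to $\varphi'$. In that case $\varphi'$ encodes $\varphi$~\cite{MHB}.
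\end{definition}

Following~\cite{PSH}, we call a 2-CNF formula \emph{simple} if every clause contains a negative literal, its implication graph is acyclic, and no two clauses use the same pair of variables. We need two results from that paper.

\begin{proposition}[\cite{PSH}]\label{prop:simple}
Suppose that simple 2-CNF formulas on $n$ variables can be given 2-CNF encodings with at most $f(n)$ clauses in time $T(n)$. Then all 2-CNF formulas on $n$ variables can be given 2-CNF encodings with $f(n)+O(n)$ clauses in time $O(T(n))$.
\end{proposition}

\begin{proposition}[\cite{PSH}]\label{prop:lower}
For some 2-CNF formula on $n$ variables, every 2-CNF encoding has at least $(\frac14-o(1))\frac{n^2}{\lg n}$ clauses.
\end{proposition}

\section{Optimal 2-CNF Encodings}\label{sec:binary}

A simple formula has three options for each pair of variables, which explains the factor $\lg3$ in~\cite{PSH}. But there are only $2^{(1+o(1))n^2/2}$ 2-CNF functions~\cite{BBL}, so one bit per pair should be enough. We first find a representation of that size and then compress it with BVA.

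Throughout this section, let $\Lambda:=\lg n$ and $\lambda:=\lg\lg n$, and set
\[
h:=\lceil\Lambda\rceil,\qquad g:=\lceil6\lambda\rceil,\qquad t:=\left\lfloor\frac{\Lambda-4\lambda}{g}-\lg h\right\rfloor .
\]
These choices give
\begin{equation}\label{eq:params}
t\le\frac{\Lambda}{6\lambda},\qquad \Lambda-O(\lambda^2)\le tg\le\Lambda,\qquad (h2^t)^g\le\frac{n}{\Lambda^4}.
\end{equation}

\subsection{Decomposition Into Fans}

\begin{definition}[Cell and Fan]
A \emph{cell} is a set of $t$ literals. A \emph{fan} on a cell $C$ is a set of clauses $\{\xi\}\bowtie I$, where $\emptyset\ne I\subseteq C$. The literal $\xi$ is the \emph{root} of the fan.
\end{definition}

Given its root and cell, a fan is described by $t$ bits. Now suppose that a formula contains $A\bowtie B$ for two cells $A$ and $B$. The clauses joining a literal to the $2t$ variables of $A$ and $B$ form up to four fans, on $A$, $\ol A$, $B$, and $\ol B$. The key observation is that two of the four always suffice.

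\begin{example}
Let $A=\{\ol{x_2},\ol{x_3}\}$ and $B=\{x_4,x_5\}$, and consider
\[
(A\bowtie B)\land(\ol{x_1}\lor x_2)\land(\ol{x_1}\lor\ol{x_3})\land(\ol{x_1}\lor x_4)\land(\ol{x_1}\lor x_5).
\]
Here $\ol{x_1}$ is the root of three fans, on $\ol A$, $A$, and $B$. Since $x_1\to x_2$, and $x_2$ implies all of $B$, the fan on $B$ can be deleted. In general, a fan on $\ol A$ makes the fan on $B$ redundant, and a fan on $\ol B$ makes the fan on $A$ redundant.
\end{example}

Extracting bicliques to save space in a transitive relation is an idea of Munro and Nicholson~\cite{MN}, who used it for posets. In our setting a variable can be a root in both polarities, which threatens to double the number of fans. We prevent this by choosing the bicliques during a backward sweep of a topological order.

\begin{lemma}\label{lem:fans}
Given a simple 2-CNF formula $\varphi$ on $n$ variables, one can compute in time $O(n^2)$ an equivalent subformula $\psi\subseteq\varphi$, a list of at most $2n/t$ cells, and a partition of $\psi$ into at most $n^2/(2t)$ fans on these cells and $O(n^2/\Lambda^2)$ further clauses.
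\end{lemma}

\begin{proof}[Proof sketch]
The sweep keeps a small window of recently read variables. If few clauses lead from the window to the variables already passed, we keep those clauses as they are. Otherwise they contain some $A\bowtie B$. Every other variable then needs at most two fans to describe its clauses with these $2t$ variables, which we remove. The full proof is in Appendix~\ref{app:binary}.
\end{proof}

\subsection{Upper Bound for BVA With Clause Deletion}

We compress the fans in two rounds of BVA steps. The second round is Nechiporuk's pairing trick~\cite{Nech}, which is also used in~\cite{PSH}.

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:formal}
Given a simple 2-CNF formula $\varphi$ on $n$ variables, one can compute in time $O(n^2)$ an equivalent subformula $\psi\subseteq\varphi$ and a 2-CNF formula $\varphi'$ such that $\psi\bva^*\varphi'$ and
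\[
|\varphi'|\le\left(\frac14+O\!\left(\frac{(\lg\lg n)^2}{\lg n}\right)\right)\frac{n^2}{\lg n}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fans}, and divide the list of cells into \emph{bands} of $h$ cells, the last of which may be shorter. There are $O(n\lambda/\Lambda^2)$ bands. For each literal $\xi$ and each band, divide the fans with root $\xi$ on that band into \emph{batches} of $g$ fans, again allowing a shorter last batch. By~\eqref{eq:params}, the number of batches is
\[
N\le\frac{n^2}{2tg}+2n\cdot O\!\left(\frac{n\lambda}{\Lambda^2}\right)=\left(\frac12+O\!\left(\frac{\lambda^2}{\Lambda}\right)\right)\frac{n^2}{\Lambda}.
\]
The \emph{pattern} of a batch records its band and, for each of its fans, the cell and the subset of that cell. We pad short batches with empty subsets. A band has at most $(h2^t)^g$ patterns, so there are $O(n^2/\Lambda^4)$ patterns in total.

For each pattern $P$ that occurs, let $B_P$ be the union of its subsets, and let $A_P$ be the set of roots of the batches with pattern $P$. These batches together form $A_P\bowtie B_P$, and different patterns give disjoint sets of clauses. Apply a BVA step to each $A_P\bowtie B_P$, with fresh variable $y_P$. This leaves one clause $(\xi\lor y_P)$ per batch. Since $|B_P|\le\Lambda$, it also leaves $O(n^2/\Lambda^3)$ clauses of the form $(\ol{y_P}\lor b)$.

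Next, divide the $2n$ literals into $O(\Lambda^2)$ blocks of size at most $n/\Lambda^2$. For each $P$ and each block, pair up the members of $A_P$ in that block, leaving at most one unpaired. For each pair $\{\xi,\xi'\}$ that is used, apply a BVA step to
\[
\{\xi,\xi'\}\bowtie\{y_P\mid \xi\text{ and }\xi'\text{ were paired for }P\}.
\]
These sets of clauses are again disjoint. Each step halves the number of clauses involved and then adds two. At most $n^2/\Lambda^2$ pairs lie inside blocks, and $O(n^2/\Lambda^4)\cdot O(\Lambda^2)$ clauses $(\xi\lor y_P)$ stay unpaired. Hence $|\varphi'|\le N/2+O(n^2/\Lambda^2)$, as claimed.

Patterns and pairs can be indexed by integers of magnitude $O(n^2)$. All the grouping can therefore be done by bucket sort in time $O(n^2)$.
\end{proof}

\noindent
If no clause of $\varphi$ is implied by the others, then $\psi=\varphi$, so BVA alone achieves the bound. For general formulas, Propositions~\ref{prop:simple} and~\ref{prop:lower} now yield the conjecture of~\cite{PSH}:

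\begin{corollary}
Every 2-CNF formula on $n$ variables has a 2-CNF encoding with at most $(\frac14+o(1))\frac{n^2}{\lg n}$ clauses, computable in time $O(n^2)$. The constant $\frac14$ is best possible.
\end{corollary}

\section{Encodings With Wide Clauses}\label{sec:wide}

Let $E\subseteq[m]\times[m]$ be the edge set of a bipartite graph. A \emph{rectangle} is a set $U\times V$ with $U,V\subseteq[m]$, and it is \emph{empty} if it is disjoint from $E$. If we view the clauses of a 2-CNF formula as edges between literals, then an assignment is satisfying exactly when its false literals span an empty rectangle.

Larsen and Williams~\cite{LW} test emptiness using a short list of stored rectangles that covers most of every empty rectangle. For worst-case queries, they build this list by exhaustive search, which is why the resulting encodings are not efficiently computable. We replace the search by an approximation algorithm.

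\subsection{Finding Nearly Empty Rectangles}

In the next lemma, $Z$ stands for the set of pairs that are not yet covered.

\begin{lemma}\label{lem:find}
Let $E,Z\subseteq[m]\times[m]$, let $d\ge3$ be an integer, and let $\delta:=2^{-d}$. In deterministic time $m^{O(d)}$, one can do one of the following:
\begin{enumerate}
\item[(a)] correctly report that every empty rectangle contains at most $2\delta m^2$ pairs of $Z$; or
\item[(b)] find a rectangle $R$ with $|Z\cap R|\ge2^{-O(d^2)}m^2$ and $|E\cap R|\le\delta\,|Z\cap R|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
We solve level $O(d)$ of the Lasserre relaxation~\cite{Las} for the empty rectangle containing the most pairs of $Z$. We then condition the solution and shrink the sets of rows and columns, for as long as this raises the density of $Z$ appreciably. When the process stops, few pairs of rows or of columns are strongly positively correlated. A moment argument shows that few row-column pairs can then be strongly negatively correlated. Every edge is such a pair, so edges are rare. The full proof is in Appendix~\ref{app:wide}.
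\end{proof}

Rounding by conditioning goes back to Barak, Raghavendra, and Steurer~\cite{BRS} and to Raghavendra and Tan~\cite{RT}. The moment argument is due to Kelley and Meka~\cite{KM}, and its matrix form appears in~\cite{KLM,AFKLM}. Those works apply it to an explicitly given set or matrix. Here the corresponding object would be the unknown family of empty rectangles. Our contribution is to run the argument on the relaxation, with weights that keep track of $Z$.

\begin{corollary}\label{cor:cover}
Given $E$ and $d\ge3$, one can compute in deterministic time $2^{O(d^2)}m^{O(d)}$ a list of $L\le2^{O(d^2)}$ rectangles whose union contains at most $\delta m^2$ edges and covers all but at most $2\delta m^2$ pairs of every empty rectangle.
\end{corollary}

\begin{proof}
Start with $Z=[m]\times[m]$. While Lemma~\ref{lem:find} returns a rectangle $R$, add $R$ to the list and remove its pairs from $Z$. The removed sets $Z\cap R$ are disjoint. This bounds the number of rounds by $2^{O(d^2)}$ and the number of covered edges by $\delta m^2$. Outcome~(a) gives the remaining claim.
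\end{proof}

\subsection{From Rectangles to Encodings}

\begin{theorem}\label{thm:ds}
Fix $\varepsilon>0$. A set $E\subseteq[n]\times[n]$ can be preprocessed deterministically in time $O(n^{2+\varepsilon})$ into $O(n^2)$ bits, after which any rectangle can be tested for emptiness deterministically in worst-case time $n^2/2^{\Omega((\lg n)^{1/4})}$.
\end{theorem}

\begin{proof}[Proof sketch]
We cut the matrix into tiles of side $m=2^{\Theta(d^3)}$ and apply Corollary~\ref{cor:cover} to each. This costs $2^{O(d^4)}$ per tile, so we can afford $d=\Theta((\lg n)^{1/4})$. Queries follow the plan of~\cite{LW}: we check the few covered edges, locate the uncovered pairs of the query by fast matrix multiplication, and inspect them. The full proof is in Appendix~\ref{app:wide}.
\end{proof}

To turn this data structure into clauses, we use the following result.

\begin{theorem}[Krapivin, Przybocki, and Subercaseaux~\cite{KPS}]\label{thm:advice}
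Suppose that a nondeterministic RAM with $M$ bits of advice evaluates $f\colon\{0,1\}^n\to\{0,1\}$ in time $T\ge n$, accessing at most $b$ advice bits on each input. Then $f$ has a CNF encoding with $\widetilde O(T+\sqrt{Mb})$ clauses. Given the advice, the encoding can be constructed deterministically in time polynomial in $n+T+M$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
First let $k=2$. Apply Theorem~\ref{thm:ds} to the set of pairs of literals that form clauses of $\varphi$, and take the resulting data structure as advice. To evaluate $\varphi$, we query $U\times U$, where $U$ is the set of false literals. Theorem~\ref{thm:advice} applies with $M=O(n^2)$ and $T,b\le n^2/2^{\Omega((\lg n)^{1/4})}$, and it gives the claimed bound. All polylogarithmic factors, including those caused by the choice of RAM model, are absorbed by the exponent.

For $k>2$, we reduce to the binary case as in~\cite{KPS}. Group the clauses by their first $k-2$ literals. Each of the $O(n^{k-2})$ groups has the form $C\lor\varphi_C$, where $C$ is a clause and $\varphi_C$ is 2-CNF. Encode each $\varphi_C$ with its own auxiliary variables, and add the literals of $C$ to every clause of that encoding.
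\end{proof}

\section{Discussion}

For 2-CNF output, Theorem~\ref{thm:formal} shows that the gap between BVA and the best possible method is caused entirely by redundant clauses, as far as the leading worst-case term is concerned. Closing the gap does not require a full transitive reduction, since the resolvents detected during one sweep are enough.

Both of our results are asymptotic, and we have not implemented either. The algorithm of Section~\ref{sec:binary} is elementary. That of Section~\ref{sec:wide} relies on semidefinite programming and fast matrix multiplication, and we do not expect it to be practical.

\subparagraph*{Future directions.} Can the exponent $\frac14$ in Theorem~\ref{thm:wide} be raised to $\frac12$, matching the non-constructive bound? We lose in two places: our rectangles have relative size $2^{-O(d^2)}$ instead of $2^{-O(d)}$, and finding them takes quasipolynomial time. It also remains open whether $n^{2-\varepsilon}$ clauses suffice for every 2-CNF formula, and what the optimal leading constant is when the output may contain ternary clauses.

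\appendix

\section{Proofs from Section~\ref{sec:binary}}\label{app:binary}

\begin{proof}[Proof of Lemma~\ref{lem:fans}]
Since $\varphi$ is simple, we can order its variables $x_1,\dots,x_n$ so that each clause $(\ol{x_i}\lor x_j)$ has $i<j$. Then \emph{the earlier variable of every clause occurs negatively in it}. Let $w:=t\lceil\Lambda^2\rceil$. By~\eqref{eq:params},
\begin{equation}\label{eq:binom}
\binom wt\le(e\lceil\Lambda^2\rceil)^t\le\Lambda^{3t}\le\sqrt n.
\end{equation}

\subparagraph*{Construction.}
At any time, each variable is \emph{unread}, in the \emph{window} $W$, in the set $S$ of \emph{sinks}, or \emph{retired}. A clause is \emph{live} until it is deleted, put in a fan, or set aside, and each of these decisions is final. Initially all variables are unread and all clauses are live. We maintain two invariants:
\begin{enumerate}
\item[(i)] unread variables precede all variables of $W\cup S$, and those of $W$ precede those of $S$;
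\item[(ii)] no live clause contains a retired variable, two variables of $W$, or two variables of $S$.
\end{enumerate}
We read the variables in the order $x_n,\dots,x_1$. On reading $x$, we set aside the live clauses between $x$ and $W$ and add $x$ to $W$. Call a literal on a variable of $S$ \emph{heavy} if it occurs in at least $t$ live clauses whose other variable is in $W$. Whenever $|W|$ reaches $w$, we perform one of the following two operations.

\emph{Flush.} If there are fewer than $t\sqrt n$ heavy literals, set aside all live clauses between $W$ and $S$, and move all of $W$ into $S$.

\emph{Extraction.} Otherwise, we find a biclique by the K\H{o}v\'ari--S\'os--Tur\'an pigeonhole argument (cf.~\cite{MT}). Take $\lceil t\sqrt n\rceil$ heavy literals. For each such literal $b$, choose $t$ variables $x\in W$ for which $(\ol x\lor b)$ is live; by (i), all live clauses between $b$ and $W$ have this form. By~\eqref{eq:binom}, some set $B$ of $t$ heavy literals made the same choice. Let $A$ consist of the negations of the $t$ chosen variables, so that all clauses of $A\bowtie B$ are live. Because $\varphi$ is simple, the literals of $B$ have distinct variables, and there are no other clauses between $\Var(A)$ and $\Var(B)$.

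Set aside $A\bowtie B$, and add $A,\ol A,B,\ol B$ to the list of cells. For each non-retired variable $x\notin\Var(A\cup B)$, we handle the live clauses between $x$ and $\Var(A\cup B)$ as follows.
\begin{itemize}
\item Suppose $x\in W$. By (ii) these clauses involve only $\Var(B)$, and by (i) they contain $\ol x$. They form at most two fans with root $\ol x$, on $B$ and $\ol B$.
\item Suppose $x\in S$. By (ii) these clauses involve only $\Var(A)$, and by (i) each contains a literal of $A$. They form at most two fans on $A$, with roots $x$ and $\ol x$.
\item Suppose $x$ is unread. By (i) these clauses contain $\ol x$. Sort them into groups $F_A,F_{\ol A},F_B,F_{\ol B}$ according to the cell of their other literal. If $F_{\ol A}\ne\emptyset$, delete $F_B$. If $F_{\ol B}\ne\emptyset$, delete $F_A$. At most two nonempty groups remain, and they become fans.
\end{itemize}
Then retire the $2t$ variables of $\Var(A\cup B)$.

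Reading, flushing, and extracting all preserve (i) and (ii), and both operations leave $|W|<w$. Once $x_1$ has been processed, we set aside all remaining live clauses. Let $\psi$ consist of the clauses that were not deleted.

\subparagraph*{Correctness.}
A deleted clause $(\ol x\lor b)\in F_B$ is the resolvent of a clause $(\ol x\lor\ol a)\in F_{\ol A}$ and the clause $(a\lor b)\in A\bowtie B$. Both of these belong to $\psi$. The same holds for $F_A$ with the roles of $A$ and $B$ exchanged. Thus $\psi$ is equivalent to $\varphi$.

\subparagraph*{Counting the clauses.}
There are at most $n/(2t)$ extractions, and hence at most $2n/t$ cells. The $j$th extraction creates at most $2(n-2tj)$ fans, so the total number of fans is at most
\[
\sum_{1\le j\le n/(2t)}2(n-2tj)\le\frac{n^2}{2t}.
\]
There are at most $n/w$ flushes, and each sets aside at most $2nt+t\sqrt n\,w$ clauses. Together they account for $O(n^2/\Lambda^2)$ clauses. Reading, extractions, and the final step set aside only $O(nw)$ more.

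\subparagraph*{Running time.}
We store the live clauses in an adjacency matrix, and for each literal on a variable of $S$ we maintain its number of live clauses with $W$. Reading a variable takes time $O(n)$, and a flush takes time $O(nw)$. An extraction takes time $\widetilde O(\sqrt n)$ to find $A$ and $B$ from the heavy literals, and $O(nt)$ for everything else. The total is $O(n^2)$.
\end{proof}

\section{Proofs from Section~\ref{sec:wide}}\label{app:wide}

\subsection{The Relaxation}

We work with real polynomials in $u_1,\dots,u_m,v_1,\dots,v_m$, subject to $u_x^2=u_x$ and $v_y^2=v_y$. A monomial is \emph{forbidden} if it is divisible by $u_xv_y$ for some $(x,y)\in E$.

\begin{definition}[Pseudo-expectation]
A \emph{pseudo-expectation of level $\nu$} is a linear functional $\pE$ on the polynomials of degree at most $2\nu$ such that $\pE1=1$, $\pE P^2\ge0$ whenever $\deg P\le\nu$, and $\pE\mu=0$ for every forbidden monomial $\mu$.
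\end{definition}

Evaluation at the indicator vectors of an empty rectangle is a pseudo-expectation of every level. We use three standard facts.

\begin{lemma}\label{lem:pe}
Let $\pE$ have level $\nu\ge4$, and let $\mu,\mu'$ be monomials of degree at most $2$.
\begin{enumerate}
\item[(a)] We have $0\le\pE(\mu\mu')\le\pE\mu\le1$.
\item[(b)] If $\pE\mu>0$, then $P\mapsto\pE(\mu P)/\pE\mu$ is a pseudo-expectation of level $\nu-2$. We say that it is obtained by \emph{conditioning} on $\mu$.
\item[(c)] In deterministic time $m^{O(\nu)}$, one can compute a rational pseudo-expectation of level $\nu$ that maximizes $m^{-2}\sum_{(x,y)\in Z}\pE(u_xv_y)$ up to an additive error of $2^{-\nu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), each of $\mu\mu'$, $\mu(1-\mu')$, and $1-\mu$ equals its own square. For (b), we have $\mu P^2=(\mu P)^2$, and multiples of forbidden monomials are forbidden.

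For (c), the unknowns are the values on the nonconstant, non-forbidden monomials of degree at most $2\nu$. Let $\mathcal M$ be the set of non-forbidden monomials of degree at most $\nu$. The only constraint is that the matrix $(\pE(\sigma\sigma'))_{\sigma,\sigma'\in\mathcal M}$ be positive semidefinite, and its $2\times2$ minors confine the unknowns to $[-1,1]$.

Each $\sigma\in\mathcal M$ describes an empty rectangle, and averaging the corresponding evaluations gives a feasible point. Its matrix is $QQ^{\top}/|\mathcal M|$, where $Q$ is the divisibility matrix of $\mathcal M$. Since $Q$ is unitriangular, this matrix is positive definite, so the feasible region contains a ball of radius $2^{-\mathrm{poly}(|\mathcal M|)}$ around a known point. The ellipsoid method~\cite{GLS} therefore finds a nearly feasible, nearly optimal point in time $m^{O(\nu)}$. Moving it slightly toward the center of the ball makes it exactly feasible.
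\end{proof}

\subsection{Rounding the Relaxation}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Let $p:=2d+4$, $q:=p+1$, and $r:=6q$. Then $p$ is even, $q$ is odd, and $r\ge66$. Apply Lemma~\ref{lem:pe}(c) at level $46d+4$. If the value found is less than $\delta$, then the optimum is less than $2\delta$, and we report outcome~(a). Assume from now on that the value is at least $\delta$.

\subparagraph*{Construction.}
A \emph{state} consists of a pseudo-expectation $\pE$ and nonempty sets $X,Y\subseteq[m]$. For $x\in X$ and $y\in Y$, define
\[
f_x:=\frac1{|Y|}\sum_{y'\in Y:\,(x,y')\in Z}u_xv_{y'},\qquad
g_y:=\frac1{|X|}\sum_{x'\in X:\,(x',y)\in Z}u_{x'}v_y.
\]
The \emph{density} and the \emph{potential} of the state are
\[
D:=\avg_{x\in X}\pE f_x=\avg_{y\in Y}\pE g_y,\qquad
\Psi:=D\cdot\left(\frac{|X||Y|}{m^2}\right)^{1/r}.
\]
We start from the computed pseudo-expectation with $X=Y=[m]$, so that $\Psi\ge\delta$.

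A \emph{move} conditions on a monomial $\mu\in\{1\}\cup\{u_xv_y\mid x,y\in[m]\}$ with $\pE\mu>0$, and then replaces one of $X$ and $Y$ by a nonempty subset of it. The move is \emph{good} if it multiplies $\Psi$ by at least $33/32$. We make good moves until none is left.

Every state of level at least $4$ has $\Psi\le D\le1$, and $(33/32)^{23}>2$. Hence we make fewer than $23d$ moves, and the level never drops below $4$. For a given $\mu$ and a given cardinality, the best subset of $X$ consists of the $x$ with the largest values of $\pE(\mu f_x)$, and likewise for $Y$. So we can search for good moves in time $m^{O(d)}$, comparing the rational numbers $\Psi^r$.

From now on, all notation refers to the final state. Since $\Psi\ge\delta$, we have
\begin{equation}\label{eq:size}
D\ge\delta\qquad\text{and}\qquad|X||Y|\ge\delta^rm^2.
\end{equation}
We output $R:=X_1\times Y_1$, where
\[
X_1:=\{x\in X\mid\pE f_x\ge\tfrac34D\},\qquad Y_1:=\{y\in Y\mid\pE g_y\ge\tfrac34D\}.
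\]
Both sets are nonempty, by the definition of $D$.

Restricting $X$ does not change the polynomials $f_x$. Since no move is good, every nonempty $X'\subseteq X$ and every $\mu$ as above satisfy
\begin{equation}\label{eq:stable}
\avg_{x\in X'}\pE(\mu f_x)\le\frac{33}{32}\left(\frac{|X|}{|X'|}\right)^{1/r}D\cdot\pE\mu.
\end{equation}
This also holds when $\pE\mu=0$, by Lemma~\ref{lem:pe}(a). By linearity, it remains true with any $f_{x_0}$ in place of $\mu$. The symmetric statements hold for $Y$ and the polynomials $g_y$.

\subparagraph*{Counting the pairs of $Z$.}
Let $\beta:=|X_1|/|X|$. Apply~\eqref{eq:stable} with $\mu=1$ and $X'=X_1$. Using $\beta^{1-1/r}\le\beta+1/r$, which follows from the weighted AM--GM inequality, we get
\[
1\le\frac34(1-\beta)+\frac{33}{32}\beta^{1-1/r}\le\frac34+\frac9{32}\beta+\frac1{64}.
\]
Thus $\beta\ge5/6$, and in the same way $|Y_1|\ge\frac56|Y|$.

Give each pair $(x,y)\in Z\cap(X\times Y)$ the weight $\pE(u_xv_y)\in[0,1]$. The total weight is $D|X||Y|$. The rows outside $X_1$ carry at most a fraction $\frac16\cdot\frac34=\frac18$ of it, and so do the columns outside $Y_1$. By~\eqref{eq:size},
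\begin{equation}\label{eq:Z}
|Z\cap R|\ge\tfrac12\delta|X||Y|\ge\tfrac12\delta^{r+1}m^2=2^{-O(d^2)}m^2.
\end{equation}

\subparagraph*{Counting the edges.}
The form $\langle P,P'\rangle:=\pE(PP')$ is positive semidefinite on polynomials of degree at most $2$. After factoring out its kernel, we treat these polynomials as vectors in a Euclidean space. For $x\in X_1$ and $y\in Y_1$, let
\[
a_x:=\frac{f_x}{\pE f_x}-1,\qquad b_y:=\frac{g_y}{\pE g_y}-1.
\]
If $(x,y)\in E$, then every monomial of $f_xg_y$ is forbidden, and so
\begin{equation}\label{eq:edge}
\langle a_x,b_y\rangle=\frac{\pE(f_xg_y)}{\pE f_x\cdot\pE g_y}-1=-1.
\end{equation}

We first bound the positive correlations between rows. Fix $x_0\in X_1$, and let $\tau_1\ge\tau_2\ge\cdots$ be the values $\langle a_{x_0},a_x\rangle$ for $x\in X_1$. By Lemma~\ref{lem:pe}(a) and the definition of $X_1$,
\[
1+\langle a_{x_0},a_x\rangle=\frac{\pE(f_{x_0}f_x)}{\pE f_{x_0}\cdot\pE f_x}\le\frac{4}{3D}\cdot\frac{\pE(f_{x_0}f_x)}{\pE f_{x_0}}.
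\]
Apply~\eqref{eq:stable} with $f_{x_0}$ in place of $\mu$, taking $X'$ to be the rows with the $j$ largest values. This gives $1+\tau_j\le\frac{11}8(|X|/j)^{1/r}$. If $\tau_j\ge0$, then AM--GM for the numbers $2\tau_j,1,1$ yields
\[
2\tau_j\le\left(\frac{2(1+\tau_j)}3\right)^3\le\left(\frac{|X|}j\right)^{3/r}.
\]
Write $\tau_+:=\max\{\tau,0\}$. As $r=6q$, we have $(\tau_j)_+^q\le2^{-q}\sqrt{|X|/j}$ for all $j$. Averaging over $j\le|X_1|$ and then over $x_0$, we obtain
\[
\avg_{x,x'\in X_1}\langle a_x,a_{x'}\rangle_+^q\le2^{-q}\cdot2\sqrt{|X|/|X_1|}\le3\cdot2^{-q}.
\]

Negative correlations are controlled by positive ones, because
\[
\avg_{x,x'\in X_1}\langle a_x,a_{x'}\rangle^q=\Big\|\avg_{x\in X_1}a_x^{\otimes q}\Big\|^2\ge0.
\]
Indeed, $q$ is odd, so $|\tau|^q=2\tau_+^q-\tau^q$, and the average of $|\langle a_x,a_{x'}\rangle|^q$ is at most $6\cdot2^{-q}$. Since $p<q$, Jensen's inequality gives
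\[
\Big\|\avg_{x\in X_1}a_x^{\otimes p}\Big\|^2=\avg_{x,x'\in X_1}\langle a_x,a_{x'}\rangle^p\le(6\cdot2^{-q})^{p/q}\le6\cdot2^{-p}.
\]
The same bound holds for the vectors $b_y$. Finally, $p$ is even, so~\eqref{eq:edge} and the Cauchy--Schwarz inequality imply
\[
\frac{|E\cap R|}{|R|}\le\avg_{(x,y)\in R}\langle a_x,b_y\rangle^p
=\Big\langle\avg_{x\in X_1}a_x^{\otimes p},\ \avg_{y\in Y_1}b_y^{\otimes p}\Big\rangle\le6\cdot2^{-p}=\tfrac38\delta^2.
\]
Together with~\eqref{eq:Z} and $|R|\le|X||Y|$, this shows that $|E\cap R|\le\delta|Z\cap R|$.
\end{proof}

\subsection{The Data Structure}

We need Coppersmith's algorithm for rectangular matrix multiplication, in the form presented by Williams.

\begin{theorem}[\cite{Cop,W14}]\label{thm:cop}
Over a finite field with at most $2^{\mathrm{polylog}\,N}$ elements, an $N\times N^{0.17}$ matrix can be multiplied by an $N^{0.17}\times N$ matrix deterministically in time $N^2\,\mathrm{polylog}\,N$.
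\end{theorem}

The query algorithm below adapts the orthogonal vectors algorithms of Abboud, Williams, and Yu~\cite{AWY} and of Chan and Williams~\cite{CW}, which rest on Razborov--Smolensky parity tests. The same algorithms underlie~\cite{LW} and~\cite{KPS}.

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Let $d$ be the largest multiple of $3$ not exceeding $c(\lg n)^{1/4}$, for a small constant $c>0$. Let
\[
\delta:=2^{-d},\qquad s:=2^{d/3},\qquad m:=2^{\kappa d^3},
\]
for a large integer constant $\kappa$. We pad $n$ to a multiple of $m$ and cut $[n]\times[n]$ into $m\times m$ tiles. A rectangle is empty if and only if its intersection with every tile is empty. We therefore describe the data structure for a single tile, which we identify with $[m]\times[m]$.

\subparagraph*{Preprocessing.}
Let $R_i=X_i\times Y_i$, for $i\in[L]$, be the rectangles of Corollary~\ref{cor:cover}, and let $E_0$ be the set of edges they cover. Thus $|E_0|\le\delta m^2$. For a pair $(x,y)$, let $z_i\in\{0,1\}$ indicate whether $(x,y)\in R_i$. We say that the pair \emph{passes} a set $C\subseteq[L]$ if $\sum_{i\in C}z_i$ is even.

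An uncovered pair passes every set, whereas a covered pair passes a uniformly random set with probability $\frac12$. By the method of conditional expectations, we can choose $C_1,\dots,C_d$ in turn so that each eliminates at least half of the covered pairs that passed all earlier sets. Let $H$ be the set of pairs that pass all $d$ sets. At most $\delta m^2$ of them are covered, so
\begin{equation}\label{eq:H}
E\setminus E_0\subseteq H,\qquad\text{and}\qquad|H\cap(U\times V)|\le3\delta m^2\ \text{ for every empty }U\times V.
\end{equation}

Using $z_i^2=z_i$, we expand
\[
2^d\cdot\mathbf 1_H(x,y)=\prod_{j=1}^d\Big(1+\prod_{i\in C_j}(1-2z_i)\Big)=\sum_{T\subseteq[L]}\gamma_T\prod_{i\in T}z_i.
\]
Each occurrence of a variable carries a factor of $2$, so the integer $\gamma_T$ is divisible by $2^{|T|}$. Modulo $2^{2d}$, only the family $\mathcal T$ of sets with $|T|<2d$ matters. We have $|\mathcal T|\le(L+1)^{2d}\le2^{O(d^3)}$, with an implied constant independent of $m$. Choose $\kappa$ so that $|\mathcal T|\le(m/s)^{0.17}$.

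We compute the residues $\gamma'_T:=\gamma_T\bmod2^{2d}$ for $T\in\mathcal T$ by multiplying out the product, discarding monomials of degree at least $2d$ along the way. We store these residues, the rectangles, a list of $E_0$, the adjacency matrix of the tile, and a prime $\pi$ with $m^2<\pi\le2m^2$. This takes $O(m^2)$ bits. The preprocessing time is $m^{O(d)}=2^{O(d^4)}$, which is at most $n^{\varepsilon}$ if $c$ is small enough.

\subparagraph*{Queries.}
Let $U\times V$ be the query. Divide the rows into groups $I$ and the columns into groups $J$, each of size $s$, and call $I\times J$ a \emph{block}. Define an $(m/s)\times|\mathcal T|$ matrix $P$ and a $|\mathcal T|\times(m/s)$ matrix $Q$ by
\[
P_{I,T}:=\gamma'_T\cdot\Big|U\cap I\cap\bigcap_{i\in T}X_i\Big|,\qquad
Q_{T,J}:=\Big|V\cap J\cap\bigcap_{i\in T}Y_i\Big|.
\]
Summing the expansion above over the pairs of the query in one block gives
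\[
(PQ)_{I,J}\equiv2^d\cdot|H\cap(U\times V)\cap(I\times J)|\pmod{2^{2d}}.
\]
A block has $s^2<2^d$ pairs. Hence the residue is nonzero exactly when the block meets $H\cap(U\times V)$, in which case we call the block \emph{flagged}. The entries of $PQ$ are nonnegative integers of size at most $|\mathcal T|2^{2d}s^2<\pi$, so Theorem~\ref{thm:cop} over $\mathbb F_\pi$ computes them exactly.

If more than $3\delta m^2$ blocks are flagged, then the query is not empty, by~\eqref{eq:H}. Otherwise, we check every pair of $E_0$ and every pair in a flagged block for being an edge inside $U\times V$. By~\eqref{eq:H} again, this finds an edge whenever the query contains one.

\subparagraph*{Running time.}
Forming $P$ and $Q$ takes time $O(dm|\mathcal T|)=O(m^{1.2})$, and multiplying them takes time $\widetilde O(m^2/s^2)$. The final check inspects at most $\delta m^2+3\delta m^2s^2=O(m^2/s)$ pairs. Summing over the $O(n^2/m^2)$ tiles, the preprocessing time is $O(n^{2+\varepsilon})$, the space is $O(n^2)$ bits, and the query time is $\widetilde O(n^2/s)=n^2/2^{\Omega((\lg n)^{1/4})}$.
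\end{proof}

\end{document}
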